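\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,left=18mm,right=18mm,top=25mm,bottom=22mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\bu}{\bullet}
\allowdisplaybreaks

\begin{document}

\title{Enumeration of Convex Polyhedra and Unlabelled Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact formula for the number of combinatorial types of convex polyhedra with given numbers of vertices and faces, that is, for the number of unsensed $3$-connected maps on the sphere. The problem goes back to Steiner (1832). Burnside's lemma reduces it to counting quotient maps on orbifolds. The missing cases were those of orientation-reversing symmetries, where the orbifold is a disk or a projective plane. We express the corresponding generating functions through explicit algebraic series and their logarithms. As a consequence, both convex polyhedra and unlabelled planar graphs can be counted in polynomial time.
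\end{abstract}

\section*{Introduction}

A \emph{map} is a connected graph, possibly with loops and multiple edges, drawn on a closed surface so that all faces are open disks. Maps considered up to orientation-preserving homeomorphisms are called \emph{sensed}, and maps considered up to all homeomorphisms are called \emph{unsensed}. By a \emph{polyhedron} we mean a map on the sphere whose graph is simple, $3$-connected and has at least four vertices. By the theorems of Steinitz and Whitney, unsensed polyhedra are the same as combinatorial types of convex $3$-polytopes, and the same as unlabelled $3$-connected planar graphs. In 1832 Steiner \cite{Steiner} asked how many types there are with a given number of faces. The aim of this paper is to answer this question by an exact formula.

Rooted polyhedra were counted by Tutte \cite{Tutte63} and by Mullin and Schellenberg \cite{MS}. Sensed polyhedra were counted by Walsh \cite{Walsh82}, and generating functions for them were obtained by Fusy \cite{Fusy}. In the unsensed case Tutte \cite{Tutte80} treated simple polyhedra, Wormald \cite{Wormald} gave a recursive method for arbitrary planar maps, and Bender and Wormald \cite{BW} proved that almost all polyhedra are asymmetric, which leads to an asymptotic formula. The tables of unsensed polyhedra come from explicit generation \cite{DF,BM}. To the best of our knowledge, no exact formula and no polynomial-time algorithm for these numbers has been published. The same gap has obstructed the exact enumeration of unlabelled planar graphs, a problem from the list of Harary and Palmer \cite{HP} for which a programme was outlined by Liskovets and Walsh \cite{LW}.

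The general approach to unrooted maps is to count their quotients by cyclic groups of symmetries. It is due to Liskovets \cite{Liskovets} and to Mednykh and Nedela \cite{MN}. Krasko and Omelchenko \cite{KO} extended it to unsensed maps on all surfaces. They showed that the main difficulty lies in orbifolds with boundary, which they handled by recurrences with many parameters. For polyhedra there is a further difficulty, since the quotient must satisfy a connectivity condition along the boundary as well as in the interior.

In the present paper we solve this problem for all cyclic quotients of the sphere. The result is Theorem~\ref{th:main}. Its principal new ingredient is a system of five polynomial equations which describes polyhedra with a mirror symmetry. The formulas for rotary reflections are also new. Those for rotations are a form of the results of Walsh and Fusy, and we derive them again because they are needed in the other cases. Theorem~\ref{th:planar} deduces that unlabelled planar graphs can be counted in polynomial time. Polyhedral maps on other surfaces are not treated here.

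Two ideas in the proof are borrowed. One is to tune the weight of an edge so that separating cycles disappear from the count, as in \cite{Tutte63,MS,BG}. The other is to remove a root by counting the nodes and edges of a decomposition tree, as in the dissymmetry theorem \cite{BLL,CFKS}.

\section{The basic principles of counting polyhedra}

The \emph{quadrangulation} of a map has a black vertex for each vertex, a white vertex for each face and an edge for each corner. Its faces have degree $4$ and correspond to the edges of the map.

An automorphism $\tau$ of a map on the sphere can be realized by an isometry. The group $\Gamma=\langle\tau\rangle$ therefore has one of the following types.
\begin{enumerate}
\item $\Gamma$ is trivial.
\item $\tau$ is a rotation of order $k\ge2$. The orbifold is a sphere with two branch points of index $k$.
\item $\tau$ is a reflection. The orbifold is a disk.
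\item $\tau$ is a rotary reflection of order $2k$, where $k\ge3$ is odd and $\tau^k$ is a reflection. The orbifold is a disk with one branch point of index $k$.
\item $\tau$ is a rotary reflection of order $2k$,  where $k\geq1$ and no power of $\tau$ is a reflection. The orbifold is a projective plane with one branch point of index $k$. For $k=1$ this is the antipodal involution, and there is no branch point.
\end{enumerate}
The preimages of the branch points are called \emph{poles}. A pole lies in a vertex, in a face or, only for $k=2$, in the middle of an edge. We denote these three kinds of pole by $\bu$, $\circ$ and $e$.

In types 3 and 4 there is a \emph{mirror}, the circle fixed by the reflection. It runs through the quadrangulation in \emph{steps}. A \emph{short} step is an edge of the quadrangulation. A \emph{long} step is a diagonal of a face, and it is black or white according to its ends. Thus a black long step is an edge of the map lying on the mirror, and a white long step corresponds to an edge crossing the mirror.

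We weight a quotient map of a polyhedron as follows. A free orbit of vertices has weight $x$, a free orbit of faces has weight $y$, and poles have weight $1$. Black and white long steps have weights $a$ and $b$. Short steps go alternately from black to white and from white to black, and each such pair has weight $c$. All generating functions are sums of weights divided by the order of the automorphism group of the quotient. We use the following ones.
\begin{itemize}
\item Type 2, with the quotient oriented and its branch points ordered: $H_{\epsilon\nu}$ for $k=2$ and $C_{\epsilon\nu}$ for $k\ge3$, where $\epsilon,\nu$ are the kinds of the poles.
\item Types 3 and 4, with the disk oriented: $M$ and $D_\epsilon$, respectively.
\item Type 5: $\frac14A$ for $k=1$, $\frac14B_\epsilon$ for $k=2$, and $\frac14A_\epsilon$ for $k\ge3$.
\end{itemize}
We shall see that $C_{\epsilon\nu}$, $D_\epsilon$ and $A_\epsilon$ do not depend on $k$. Finally, $T$ counts rooted polyhedra with weight $x$ per vertex and $y$ per face. Duality exchanges $\bu$ with $\circ$, $x$ with $y$ and $a$ with $b$. We often give only one of two dual statements.

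We use two classical decompositions \cite{Tutte63,Tutte66,MS}. A map with at least one edge is \emph{non-separable} if its quadrangulation has no multiple edges. This includes the single loop and the single bridge. The non-separable blocks and the cut vertices of a map form a tree. The map is recovered from any one block by inserting a rooted map, possibly without edges, into each corner.

A \emph{network} is obtained from a non-separable map with at least two edges by deleting an oriented edge. The ends of that edge are the \emph{terminals}. They carry no weight, and neither do the two faces next to the edge. Equivalently, a network is a quadrangulation of the interior of a $4$-cycle without multiple edges.

Every non-separable map with at least two edges has a canonical tree, whose leaves are the edges of the map. The other nodes are polyhedra, polygons with at least three edges, and \emph{bonds}, the duals of such polygons. No two polygons and no two bonds are adjacent. We call the edges of this tree \emph{links}. A link is a $4$-cycle of the quadrangulation which splits the map into two networks. The map is recovered from any node by replacing its edges with networks. These are arbitrary for a polyhedron, non-series for a polygon and non-parallel for a bond. Accordingly, every network is a single edge, a series network, a parallel network, or comes from a polyhedron.

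Both decompositions commute with automorphisms. To rebuild a symmetric map from an invariant block or node, one chooses one insertion for each orbit, invariant under the stabilizer. The inserted objects are rooted, so this operation is an ordinary substitution of generating functions.

\begin{lemma}\label{lem:centre}
Let $\Gamma=\langle\tau\rangle$ be of type $2$, $4$ or $5$, acting on a map with at least one edge.
\begin{enumerate}
\item[(i)] There is exactly one invariant block, unless $\tau$ is a rotation whose poles are a vertex and a face incident with each other. In that case there is none.
\item[(ii)] If the map is non-separable and $|\Gamma|\ge3$, then its tree has exactly one invariant node and no invariant link.
\end{enumerate}
\end{lemma}

\begin{proof}
An automorphism of a tree either flips an edge or has a non-empty subtree of fixed nodes. In types 4 and 5 no vertex of the map is fixed, which gives (i).

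Let $\tau$ be a rotation. Two invariant blocks at a common fixed vertex would interleave around it, so there is at most one invariant block. If there is none, then one pole is a cut vertex and no branch at this vertex is invariant. The other pole therefore lies in a face, and the boundary of this face contains the vertex. Conversely, if the poles are incident, the corners between them cut the map into sectors that are permuted cyclically, and no block is invariant.

For (ii), an invariant link is an invariant $4$-cycle. The orientation-preserving automorphism $\tau^2$ fixes its four vertices, so $\tau^2=1$.
\end{proof}

\section{A formula for counting unsensed polyhedra}

Define power series $u,v,K$ in $x,y$, with constant terms $0,0,1$, by
\[
u=\frac{x(1+v)}{1-uv},\qquad v=\frac{y(1+u)}{1-uv},\qquad K=1+uvK^2,
\]
and put
\[
\rho=(1+u)(1+v),\qquad \Delta=\frac{\rho}{1-uv},\qquad h=\frac{\Delta}{\rho^2}.
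\]
Note that $x\Delta=u(1+u)$ and $y\Delta=v(1+v)$. Next, let $\alpha,\beta,\gamma,\theta,\lambda$ be the power series in $x,y,a,b,c$, with constant terms $0,0,1,1,1$, which satisfy
\begin{align}
\alpha(1+b+y\theta)+\gamma(1+b)&=1,\label{s1}\\
\beta(1+a+x\theta)+\gamma(1+a)&=1,\label{s2}\\
\alpha+\beta+\gamma+h\bigl(c+ya+xb+xy(\theta-1)\bigr)&=1,\label{s3}\\
\rho\lambda(\gamma+\alpha)(\gamma+\beta)&=\gamma(1+u\lambda)(1+v\lambda),\label{s4}\\
(1-uv)\gamma\theta&=\lambda(1-uv\lambda).\label{s5}
\end{align}
The Jacobian determinant of this system at the origin is $\pm1$, so the solution exists, is unique and has integer coefficients. Put
\begin{equation}\label{sigmapi}
\sigma=\frac{1+u+v+uv\lambda-\rho(\alpha+\beta+\gamma)}{\Delta},\qquad \pi=\frac{\lambda\alpha\beta}{\gamma}.
\end{equation}
For a series $f$ we write $f^{(l)}$ for the result of the substitution
\[
x=X^l,\quad y=Y^l,\quad a=X^{l/2},\quad b=Y^{l/2},\quad c=(XY)^{l/2}.
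\]
Let $\omega_\bu=X$, $\omega_\circ=Y$, $\omega_e=1$, and let $\phi$ be Euler's function.

\begin{theorem}\label{th:main}
The number $\bar\tau(i,j)$ of combinatorial types of convex polyhedra with $i$ vertices and $j$ faces is equal to $\dfrac{[x^iy^j]\,T}{4(i+j-2)}$ plus the coefficient of $X^iY^j$ in
\begin{equation}\label{main}
\begin{aligned}
&\frac18\sum_{\epsilon,\nu\in\{\bu,\circ,e\}}\omega_\epsilon\omega_\nu H_{\epsilon\nu}^{(2)}
+\sum_{k\ge3}\frac{\phi(k)}{4k}\sum_{\epsilon,\nu\in\{\bu,\circ\}}\omega_\epsilon\omega_\nu C_{\epsilon\nu}^{(k)}\\
&+\frac14M^{(2)}+\sum_{k\ge3,\ k\ \mathrm{odd}}\frac{\phi(k)}{4k}\Bigl(X^2D_\bu^{(2k)}+Y^2D_\circ^{(2k)}\Bigr)\\
&+\frac18A^{(2)}+\frac18\Bigl(B_e^{(4)}+X^2B_\bu^{(4)}+Y^2B_\circ^{(4)}\Bigr)
+\sum_{k\ge3}\frac{\phi(2k)}{8k}\Bigl(X^2A_\bu^{(2k)}+Y^2A_\circ^{(2k)}\Bigr).
\end{aligned}
\end{equation}
The series $H_{\epsilon\nu}$ and $C_{\epsilon\nu}$ are symmetric in their indices. For types $1$ and $2$,
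\begin{gather}
T=x^2y^2\Bigl(\frac1{1+x}+\frac1{1+y}-1-h\Bigr),\label{T}\\
C_{\bu\circ}=\log\frac{\rho}{1+u+v},\qquad C_{\bu\bu}=\log\frac{1+u+v}{(1+u)(1+y)},\label{C}\\
H_{ee}=xy\Bigl(\frac1{1+x}+\frac1{1+y}-1-\frac1\rho\Bigr),\qquad H_{\bu e}=\frac{yu}{\rho}-\frac{xy}{1+x},\label{He}\\
H_{\bu\circ}=C_{\bu\circ}-\frac{uv}{\rho},\qquad H_{\bu\bu}=C_{\bu\bu}+\frac{xy}{1+x}-\frac{yu^2}{x\rho}.\label{H}
\end{gather}
For types $3$ and $4$,
\begin{gather}
D_\bu=\log\frac{1+v\lambda}{(1+v)(1+b)(\gamma+\alpha)},\label{D}\\
\begin{aligned}
M={}&xD_\bu+yD_\circ-(1+u+v)\sigma+\Delta\Bigl(\frac{\sigma^2}2-xy\pi\Bigr)\\
&+c+ya+xb+\frac{c^2}2-\frac{(c+ya)^2}{2(1+y)}-\frac{(c+xb)^2}{2(1+x)}.
\end{aligned}\label{M}
\end{gather}
For type $5$,
\begin{gather}
A_\bu=\log\frac{K(1+u)(1+vK)}{(1+y)(1+uK)},\qquad B_e=\frac{2xyK}{1-uv},\qquad B_\bu=A_\bu-\frac ux\,B_e,\label{AB}\\
A=xA_\bu+yA_\circ+xy-\frac{xyK(1+2u+2v)}{1-uv}.\label{A}
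\end{gather}
The remaining series follow by duality, which also exchanges $u$ with $v$ and $\alpha$ with $\beta$. In particular, $\bar\tau(i,j)$ can be computed in time polynomial in $i+j$.
\end{theorem}

\begin{proof}[Proof, assuming \eqref{T}--\eqref{A}]
The number of unsensed polyhedra is the sum of $1/|\Aut\mathcal P|$ over all pairs consisting of a polyhedron $\mathcal P$, taken up to isomorphism, and an element $\tau\in\Aut\mathcal P$. A cyclic subgroup $\Gamma$ of order $l$ has $\phi(l)$ generators. The automorphism group of the quotient map is $N(\Gamma)/\Gamma$, where $N(\Gamma)$ is the normalizer, because the sphere is the universal cover of the orbifold. Hence each quotient map contributes $\phi(l)/l$ divided by the order of its automorphism group.

The trivial group gives the term with $T$, since a polyhedron with $i+j-2$ edges has $4(i+j-2)$ flags. The other types give \eqref{main}, after we divide by $4$ in type 2 and by $2$ in types 3 and 4 to forget the orientation and the order of the branch points. The substitution for $a,b,c$ is correct because every fixed vertex is the origin of a black long step or of a short step from black to white, and dually for faces.

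The series above can be expanded to a given order by Newton iteration. They involve at most five variables. The algebraic ones have integer coefficients of at most exponential growth, and the logarithms introduce only denominators of polynomial length. So the computation takes polynomial time.
\end{proof}

The formulas \eqref{T}--\eqref{A} are proved in the next three sections.

\section{Rooted maps on the sphere and on the projective plane}

We start with arbitrary maps, in which every edge has weight $g$. A \emph{plane quadrangulation} is a connected plane map, properly coloured in black and white, whose inner faces have degree $4$. We give it weight $x$ per black vertex, $y$ per white vertex and $g$ per inner face. Let $W_n$ count those with outer face of degree $2n$, rooted at a black outer corner. In particular, $W_1$ counts rooted planar maps, including the map without edges. Put
\[
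W(w)=\sum_{n\ge1}W_nw^n,\qquad L(w)=\sum_{n\ge1}W_n\frac{w^n}{n}.
\]
Let $F$ be the sum of weights over $|\Aut|$ for oriented planar maps with at least one edge, so that $2g\,\partial_gF=W_1-xy$. Derivatives in $x$ and $y$ are always taken at fixed $g$ and $w$.

Define the series $R,S$ and the variable $z$ by
\[
R=x+gR(R+2S),\qquad S=y+gS(S+2R),\qquad w=\frac{z}{(1+Rz)(1+Sz)}.
\]
The following facts are classical \cite{Tutte68}. We indicate how to verify them in this form.

\begin{proposition}\label{pr:planar}
We have
\begin{gather*}
W_1=RS(1-2gR-2gS),\qquad W=W_1z-gR^2S^2z^2,\\
L=x\log(1+Sz)+y\log(1+Rz)-RS(1-gR-gS)z+\tfrac12gR^2S^2z^2,\\
\partial_xL=\log(1+Sz),\qquad \partial_xW_1=S,\qquad (1+2g\,\partial_g)W_1=RS,\\
\partial_x\partial_yF=-\log(1-gR-gS),\qquad \partial_x^2F+\partial_x\partial_yF=\log(R/x).
\end{gather*}
\end{proposition}

\begin{proof}
Deleting the root edge gives the equation
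\begin{equation}\label{tutte}
W=w(x+W)(y+W)+g(W/w-W_1),
\end{equation}
which determines $W$. The stated expression satisfies
\begin{equation}\label{factor}
x+W=(1+Sz)(x-gR^2Sz),\qquad y+W=(1+Rz)(y-gRS^2z).
\end{equation}
With these factorizations, \eqref{tutte} becomes an identity between cubic polynomials in $z$, which follows from the equations for $R$ and $S$. They also give $w\,\partial_wL=W$.

Regard $x,y,R,S,w$ as independent in the expression for $L$. Its derivative in $R$ is
\[
z\Bigl(\frac{y+W}{1+Rz}-y+gRS^2z\Bigr)=0,
\]
and the same holds for $S$. This gives $\partial_xL$ and $\partial_xW_1$. By Euler's formula, $g\,\partial_gW_1=(x\partial_x+y\partial_y-2)W_1$, which gives the third identity in that line.

Put $d=1-2gR-2gS$ and $J=d^2-4g^2RS$. Then $\partial_xR=\partial_yS=d/J$, $\partial_xS=2gS/J$ and $\partial_yR=2gR/J$. On functions of $gR$ and $gS$ the operator $g\,\partial_g$ acts as $x\partial_x+y\partial_y$. Applying $2g\,\partial_g$ to the two logarithms in the last line therefore gives $\partial_yS-1$ and $\partial_xS+\partial_yS-1$, as required.
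\end{proof}

Let $G$ be the sum of weights over $|\Aut|$ for maps on the projective plane. Then $G_1=4g\,\partial_gG$ counts the rooted ones, which were first enumerated in \cite{BCR}. Define $P,Q,Z$ by
\[
P=gRZ,\qquad Q=gSZ,\qquad Z=1+2P+2Q+PQ.
\]

\begin{proposition}\label{pr:proj}
Let $\Psi_\bu=\log\dfrac{(1+Q)(1+P+PQ)}{1+P}$, and let $\Psi_\circ$ be its dual. Then
\[
G_1=\frac{PQ}{gZ},\qquad 4\,\partial_xG=\Psi_\bu,\qquad 4G=x\Psi_\bu+y\Psi_\circ-G_1.
\]
\end{proposition}

\begin{proof}
Let $\widetilde W$ be the analogue of $W$ for the projective plane. Its first coefficient is $G_1$. In a quadrangulation with outer degree $2n$, the root edge may now be glued with a twist to any of the $n-1$ other sides of the same direction. So deleting the root edge gives
\[
\bigl(1-w(x+y+2W)-g/w\bigr)\widetilde W=w^2W'(w)-gG_1 .
\]
The value of $w$ is unchanged when $z$ is replaced by $z'=1/(RSz)$. Hence the two roots of the quadratic equation \eqref{tutte} are the values of $W_1z-gR^2S^2z^2$ at $z$ and $z'$. The bracket on the left is $w$ times their difference, that is,
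\[
w(z'-z)\bigl(W_1-gR^2S^2(z+z')\bigr).
\]
It vanishes at $z=gZ$. This substitution is legitimate, since the coefficients of $w^n$ in $W$ and $\widetilde W$ have order at least $n$ in $x,y$. At this point $w^2W'(w)=gRSz$, which gives $G_1$.

By homogeneity we may now put $g=1$. Then $x=P(1+P+PQ)/Z^2$ and $y=Q(1+Q+PQ)/Z^2$, and
\[
x\,\partial_P\Psi_\bu+y\,\partial_P\Psi_\circ=\frac{Q(1+2Q)}{Z^2}=\partial_PG_1 .
\]
The same holds for $Q$. So $\widetilde G=x\Psi_\bu+y\Psi_\circ-G_1$ has partial derivatives $\Psi_\bu$ and $\Psi_\circ$, and $(x\partial_x+y\partial_y-1)\widetilde G=G_1$. By Euler's formula $4G$ satisfies the same equation. Neither series has terms of degree less than $2$, so $\widetilde G=4G$.
\end{proof}

From now on, after taking any derivatives, we specialize the weight of an edge to
\[
g=\frac{h}{E^2},\qquad\text{where}\quad E=\frac{1+2u+2v}{\rho}.
\]
Put $r=x(1+v)$ and $s=y(1+u)$. The definitions of $u$ and $v$ give
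\begin{equation}\label{ident}
\begin{gathered}
rs=xy\rho,\qquad r+s=x+y+xy(1+\Delta),\qquad \Delta(r+s)=\rho(u+v),\\
xy\Delta^2=uv\rho,\qquad E=1+h(x+y+xy).
\end{gathered}
\end{equation}
Substitution into the defining equations shows that $R=Er$, $S=Es$, $gR=u/(1+2u+2v)$, $P=uK$ and $Q=vK$. Consequently
\begin{equation}\label{special}
W_1=Exy,\qquad G_1=Exy\Delta K,\qquad \Psi_\bu=\log\frac{K(1+u)(1+vK)}{1+uK}.
\end{equation}

\begin{proposition}\label{pr:tuning}
Insertions into a corner have total weight $E$. Plane quadrangulations without multiple edges, with weight $h$ per inner face, are counted by
\begin{equation}\label{Omega}
\Omega(w)=\sum_{n\ge1}\Omega_nw^n=W(w/E)=xyz-x^2y^2\Delta z^2,\qquad w=\frac{z}{(1+rz)(1+sz)}.
\end{equation}
Networks with weight $h$ per edge have total weight $1$. Series networks have weight $x/(1+x)$, parallel networks have weight $y/(1+y)$, and \eqref{T} holds.
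\end{proposition}

\begin{proof}
The first claim is $W_1=Exy$. A quadrangulation with $f$ inner faces and outer degree $2n$ has $2f+n$ edges. Replacing each edge by a quadrangulation of a digon, possibly reduced to an edge, gives $\Omega_n=W_n/E^n$. Thus \eqref{Omega} follows from Proposition~\ref{pr:planar}.

In particular $\Omega_2=xy(r+s-xy\Delta)=x^2y+xy^2+x^2y^2$. The first two terms count paths, and the last term is $x^2y^2$ times the weight of all networks. A series network is a non-series network, a vertex and an arbitrary network, so series networks have weight $x/(1+x)$. Finally, the four kinds of network give $1=h+x/(1+x)+y/(1+y)+T/(x^2y^2)$.
\end{proof}

Thus each free orbit of edges has weight $g$ in an arbitrary map, weight $h$ in a non-separable map, and weight $1$ in a node of its tree.

\section{Counting quotient maps on closed orbifolds}

In this section an edge containing a pole has weight $1$. Its image in the quotient is a dangling semiedge.

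\begin{proposition}\label{pr:rot}
The formulas \eqref{C}, \eqref{He} and \eqref{H} hold. The networks invariant under a half-turn that exchanges the terminals, with centre of kind $e$, $\bu$ or $\circ$, have generating functions
\[
N_e=\rho,\qquad N_\bu=u/x,\qquad N_\circ=v/y .
\]
\end{proposition}

\begin{proof}
For any $k\geq2$, arbitrary maps with poles $\bu\bu$ or $\bu\circ$ are counted by $\partial_x^2F$ or $\partial_x\partial_yF$. The quotients whose two poles are incident are cyclic sequences of pieces whose linear sequences are counted by $E$. They contribute $\log E$. By Lemma~\ref{lem:centre}(i), the non-separable maps are therefore counted by
\[
I_{\bu\bu}=\partial_x^2F=\log\frac{1+u+v}{1+u},\qquad I_{\bu\circ}=\partial_x\partial_yF-\log E=\log\frac{\rho}{1+u+v}.
\]
Let $k\ge3$. The invariant node is a polyhedron, a bond with poles $\bu\bu$, or a polygon with poles $\circ\circ$. Bonds contribute $\sum_{n\ge1}\frac1n\bigl(\frac{y}{1+y}\bigr)^n=\log(1+y)$. This proves \eqref{C}.

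Let $k=2$. A quotient with one semiedge is a rooted map. So arbitrary maps with poles $e\bu$ are counted by $\partial_xW_1=Ey(1+u)$, and those with poles $ee$ by $(1+2g\,\partial_g)W_1=E^2xy\rho$. The invariant block is a half-turn network closed by an edge, or, in the first case, a single loop. Each semiedge adds one corner to the quotient. Hence
\[
Ey(1+u)=E(y+xyN_\bu),\qquad E^2xy\rho=E^2xyN_e,
\]
which gives $N_\bu$ and $N_e$.

A symmetric series network consists of a central vertex or a central non-series network, with an arbitrary network on one side and its image on the other. Those with centre $\nu$ thus have weight $(\delta_{\nu\bu}+xN_\nu)/(1+x)$. The four kinds of network give
\begin{gather*}
N_e=1+\kappa N_e,\qquad N_\bu=\frac1{1+x}+\frac{H_{\bu e}}{xy}+\kappa N_\bu,\\
\text{where}\quad\kappa=\frac x{1+x}+\frac y{1+y}+\frac{H_{ee}}{xy}.
\end{gather*}
So $1-\kappa=1/\rho$, and \eqref{He} follows.

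Now take a non-separable map whose first pole is a vertex and whose second pole is of kind $\nu\in\{\bu,\circ\}$. Either a link is flipped, or the invariant nodes form a path from one pole to the other. In the second case we look at the first node of the path. The possibilities are as follows.
\begin{itemize}
\item A polyhedron contributes $H_{\bu\nu}+H_{\bu e}N_\nu$.
\item A polygon whose opposite pole is a vertex contributes $\delta_{\nu\bu}\,xy/(1+x)$. A polygon whose opposite pole lies in an edge contributes $xy(N_\nu-\delta_{\nu\bu})/(1+x)$.
\item A bond, necessarily with at least four edges, contributes $\delta_{\nu\bu}\bigl(\log(1+y)-\frac y{1+y}\bigr)$.
\item A flipped link joins two copies of a network that is neither series nor parallel. It contributes $\delta_{\nu\bu}\,y\bigl(\frac1{1+y}-\frac x{1+x}\bigr)$.
\end{itemize}
Adding these up and using \eqref{He}, we get
\[
I_{\bu\nu}=H_{\bu\nu}+\frac{yu}{\rho}N_\nu+\delta_{\nu\bu}\Bigl(\log(1+y)-\frac{xy}{1+x}\Bigr),
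\]
which is \eqref{H}.
\end{proof}

\begin{proposition}
The formulas \eqref{AB} and \eqref{A} hold.
\end{proposition}

\begin{proof}
Let $\Gamma$ be of type 5. By Lemma~\ref{lem:centre}(i), the series $G$ and $\partial_xG$ also count non-separable symmetric maps with edge weight $h$, for $k=1$ and for poles of kind $\bu$ respectively.

The group acts freely on an invariant polygon, since it contains no reflection and no element with a fixed point on an invariant circle other than a reflection or the square of an element that would then fix the whole circle. So the polygon has $2kn$ edges, and its two faces are exchanged and contain the poles. Its quotient is a one-sided cycle with $n$ edges and $4n$ automorphisms. Bonds are dual to polygons.

For $k\ge3$, Lemma~\ref{lem:centre}(ii) now gives
\[
\Psi_\bu=A_\bu+\log(1+y).
\]
For $k=2$, the poles of the invariant polyhedron may also lie in edges, which are then replaced by half-turn networks. Hence
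\[
\Psi_\bu=B_\bu+B_eN_\bu+\log(1+y).
\]
Arbitrary maps with poles of kind $e$ correspond to maps on the projective plane with a distinguished corner, and these are counted by $G_1/2$. So $G_1/2=EN_eB_e/4$. Together with \eqref{special}, this proves \eqref{AB}.

For $k=1$ we need $n\ge2$ for polygons and bonds. An invariant link must be flipped, since otherwise $\tau$ would map a disk to itself and have a fixed point. So there is either one invariant node or one flipped link, and
\begin{align*}
4G={}&A+y\Bigl(\log(1+x)-\frac x{1+x}\Bigr)+x\Bigl(\log(1+y)-\frac y{1+y}\Bigr)\\
&+xy\Bigl(\frac1{1+x}+\frac1{1+y}-1\Bigr).
\end{align*}
Proposition~\ref{pr:proj} and \eqref{special} turn this into \eqref{A}.
\end{proof}

\section{Counting quotient maps on the disk}

Let a map have a reflection. Cut its quadrangulation along the mirror and keep one oriented hemisphere. We obtain a \emph{half}: a disk dissected into quadrangles and triangles, in which each triangle has a long step as one side. A \emph{chord} is an edge of the quadrangulation that has both ends on the mirror and is not a step. Two parallel edges lie either in the same closed hemisphere or in opposite open ones. Hence the map is non-separable exactly when its half has no multiple edges and no chords.

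Let $\Lambda_2$ count non-separable maps with a reflection. Free orbits have weights $x,y,h$. Black long steps, white long steps and pairs of short steps have weights $\alpha,\beta,c$. For now $\alpha$ and $\beta$ are independent variables. With these weights, let $a$ count the networks symmetric in a mirror through the terminals, and let $b$ count those symmetric in a mirror that exchanges the terminals. Then $a$ and $b$ are exactly the weights acquired by the long steps of a polyhedral node. We shall show that $\alpha$ and $\beta$, expressed through $a,b,c$, are the series of Section~2.

\begin{proposition}\label{pr:tree}
We have $\partial_\alpha\Lambda_2=c+y+ya$, $\partial_\beta\Lambda_2=c+x+xb$, and
\begin{equation}\label{L2}
\begin{aligned}
\Lambda_2={}&M+\alpha(c+y+ya)+\beta(c+x+xb)+y\bigl(\log(1+a)-a\bigr)+x\bigl(\log(1+b)-b\bigr)\\
&+\frac{(c+ya)^2}{2(1+y)}+\frac{(c+xb)^2}{2(1+x)}-\frac{c^2}2 .
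\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
A non-separable map with a distinguished edge on the mirror is a bridge, a loop, or a symmetric network closed by that edge. These have weights $\alpha c$, $\alpha y$ and $\alpha ya$, which gives $\partial_\alpha\Lambda_2$.

Let $a_s,a_p,b_s,b_p$ be the series and parallel parts of $a$ and $b$. A series network counted by $a$ is a chain of symmetric networks, so $a_s=(a-a_s)a$. A parallel one has a face or a non-parallel network on the mirror, and an arbitrary network beside it, so $a_p=c+y(a-a_p)$. Hence
\[
a_s=\frac{a^2}{1+a},\qquad a_p=\frac{c+ya}{1+y},\qquad b_p=\frac{b^2}{1+b},\qquad b_s=\frac{c+xb}{1+x}.
\]
Maps with one edge contribute $\alpha(c+y)+\beta(c+x)$ to $\Lambda_2$. For any other map, the number of invariant nodes, minus the number of links fixed with both their ends, plus the number of flipped links, is equal to $1$. We sum these numbers separately.
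\begin{itemize}
\item Leaves give $\alpha ya+\beta xb$, and polyhedra give $M$.
\item Polygons lying on the mirror give $y\sum_{n\ge3}(a-a_s)^n/n$. Dually for bonds.
\item Any other invariant polygon crosses the mirror twice, each time at a vertex or in a non-series network. Such polygons give
\[
\frac12\Bigl(\frac{c^2x}{1+x}+2cx(b-b_s)+x^2(b-b_s)^2\Bigr)=\frac12\Bigl(b_s^2-\frac{c^2}{1+x}\Bigr).
\]
Dually for bonds.
\item Links fixed with their ends give $\frac y2(a^2-a_s^2-a_p^2)+\frac x2(b^2-b_s^2-b_p^2)$, to be subtracted.
\item A flipped link coincides with the mirror. Such links give $\frac{c^2}2\bigl(\frac1{1+x}+\frac1{1+y}-1\bigr)$.
\end{itemize}
Since
\[
\sum_{n\ge3}\frac{(a-a_s)^n}n-\frac{a^2-a_s^2}2=\log(1+a)-a,
\]
the total is \eqref{L2}.
\end{proof}

To compute $\Lambda_2$ we first allow the mirror to touch itself. A \emph{frame} is a plane quadrangulation without multiple edges in which some outer corners are marked, at least one of any two consecutive corners being marked. The marked corners cut the outer contour into short steps, of length $1$, and long steps, of length $2$. We give weight $p$ to a long step with black ends, $q$ to a long step with white ends, and $t$ to each short step from black to white. Vertices and inner faces have weights $x,y,h$.

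The markings are described by a transfer matrix from one black corner to the next, namely $\left(\begin{smallmatrix}p+t&tq\\1&q\end{smallmatrix}\right)$. Its eigenvalues $w_1,w_2$ satisfy
\[
w_1+w_2=p+q+t,\qquad w_1w_2=pq .
\]
So oriented frames are counted by
\[
\Lambda=\sum_{n\ge1}\Omega_n\frac{w_1^n+w_2^n}{n}.
\]
Put
\[
\xi=x+(p\,\partial_p+t\,\partial_t)\Lambda,\qquad \eta=y+(q\,\partial_q+t\,\partial_t)\Lambda .
\]
Thus $\xi$ counts a single black vertex together with all frames rooted at a marked black corner.

\begin{proposition}\label{pr:frames}
Set $\alpha=\xi p$ and $\beta=\eta q$. There are series $c$ and $\gamma$, with $\gamma=1$ at $p=q=t=0$, such that
\begin{gather}
c\gamma^2=\xi\eta t,\qquad t\,\partial_t\Lambda=c\gamma,\qquad p\,\partial_p\Lambda=\alpha\,\partial_\alpha\Lambda_2,\qquad q\,\partial_q\Lambda=\beta\,\partial_\beta\Lambda_2,\label{rooted}\\
\Lambda_2=\Lambda-x\log\frac\xi x-y\log\frac\eta y+(\xi-x)+(\eta-y)+c-2c\gamma.\label{unrooted}
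\end{gather}
\end{proposition}

\begin{proof}
Call a frame \emph{proper} if no vertex has two marked corners. Drawing an arc across each long step turns a proper frame into a half without multiple edges. This is a bijection, apart from one exceptional frame, the single edge with both ends marked. Let $\Lambda_1(\alpha,\beta,t_1)$ count proper frames, with step weights $\alpha,\beta,t_1$ and with no weight on marked vertices.

Splitting the vertices that have several marked corners cuts a frame into proper frames. Seen from one such piece, each marked black vertex carries an arbitrary structure counted by $\xi$, and each marked white vertex one counted by $\eta$. A marked vertex is the origin of exactly one step of the piece. So the step weights become $\alpha=\xi p$, $\beta=\eta q$ and $t_1=\xi\eta t$. Rooting at a step gives
\[
p\,\partial_p\Lambda=\alpha\,\partial_\alpha\Lambda_1,\qquad q\,\partial_q\Lambda=\beta\,\partial_\beta\Lambda_1,\qquad t\,\partial_t\Lambda=t_1\partial_{t_1}\Lambda_1 .
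\]
The pieces and the marked vertices form a tree whose edges are the marked corners. Frames with a distinguished marked black vertex are cyclic sequences of branches, and are counted by $x\log(\xi/x)$. Counting nodes minus edges gives
\[
\Lambda=\Lambda_1+x\log\frac\xi x+y\log\frac\eta y-(\xi-x)-(\eta-y).
\]

Next we cut a half along its chords. The pieces are halves without chords. Seen from one piece, each short step carries a proper frame rooted at a short step of the opposite direction. The exceptional frame stands for leaving the step as it is. Put $\partial_{t_1}\Lambda_1=1/\gamma$. It has constant term $1$, since the exceptional frame is the only proper frame with two short steps and no other step. The two directions of a short step acquire the weights $t_1/\gamma$ and $1/\gamma$, whose product is $c=t_1/\gamma^2$. Rooting at a long step gives $\partial_\alpha\Lambda_1=\partial_\alpha\Lambda_2$ and $\partial_\beta\Lambda_1=\partial_\beta\Lambda_2$. This proves \eqref{rooted}.

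Halves with a distinguished chord are counted by $t_1(1/\gamma-1)^2=c(1-\gamma)^2$. There is one more piece than there are chords, so $\Lambda_1=c\gamma^2+\Lambda_2-c(1-\gamma)^2$. This proves \eqref{unrooted}.
\end{proof}

These computations take place in the ring of power series in $p,q,t$ over $\mathbb Q[[x,y]][(xy)^{-1}]$. The change of variables from $(p,q,t)$ to $(\alpha,\beta,c)$ has linear part $(xp,yq,xyt)$. The change from $(\alpha,\beta,c)$ to $(a,b,c)$ is defined over $\mathbb Q[[x,y]]$, and its linear part at $x=y=0$ is $(\alpha+c,\beta+c,c)$. Both are invertible, so we may take $a,b,c$ as the independent variables.

\begin{proposition}\label{pr:system}
The series $\alpha,\beta,\gamma$ of Proposition~\ref{pr:frames} are those defined by \eqref{s1}--\eqref{s5}. If $D_\bu$ and $D_\circ$ denote the logarithm in \eqref{D} and its dual, then \eqref{M} holds.
\end{proposition}

\begin{proof}
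Write $[f]=(f(w_1)-f(w_2))/(w_1-w_2)$, and put $m=[\Omega]$ and $m\mu=[\Omega/w]$. Then
\[
\partial_t\Lambda=m,\qquad \partial_p\Lambda=m(1-q\mu),\qquad \partial_q\Lambda=m(1-p\mu).
\]
By \eqref{rooted} and Proposition~\ref{pr:tree} we get $m=\xi\eta/\gamma$ and
\begin{equation}\label{xieta}
\begin{aligned}
\xi&=\alpha\mu+\gamma(c+x+xb)=x+\alpha(c+y+ya)+c\gamma,\\
\eta&=\beta\mu+\gamma(c+y+ya)=y+\beta(c+x+xb)+c\gamma .
\end{aligned}
\end{equation}
Define $\theta$ by $\mu=c+y(1+a)+x(1+b)+xy\theta$. Comparing the two expressions for $\xi$ gives \eqref{s1}, and comparing those for $\eta$ gives \eqref{s2}.

Let $z_1,z_2$ correspond to $w_1,w_2$ under \eqref{Omega}. Put
\begin{gather*}
\sigma=xy(z_1+z_2),\qquad \pi=xyz_1z_2,\qquad \lambda=\frac{1-\rho\pi}{1-\Delta\sigma},\\
U=(1+sz_1)(1+sz_2),\qquad V=(1+rz_1)(1+rz_2).
\end{gather*}
We have $(w_1-w_2)/(z_1-z_2)=(1-\rho\pi)/(UV)$. Also $w(x+\Omega)=xz(1-yuz)/(1+rz)$ by \eqref{factor}. Taking divided differences and using \eqref{ident}, we find
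\begin{equation}\label{dd}
m=\frac{xyUV}{\lambda},\qquad \mu=r+s+\rho\sigma-xy\Delta\lambda,\qquad [w(x+\Omega)]=xU\,\frac{1+u\lambda}{(1+u)\lambda}.
\end{equation}
On the other hand, $[w\Omega]=m(p+q+t-pq\mu)$ and $\xi=x+m(p+t-pq\mu)$. So $[w(x+\Omega)]=\xi+mq=\xi(\gamma+\beta)/\gamma$. Therefore
\begin{equation}\label{key}
\frac{\xi(\gamma+\beta)}{\gamma}=xU\,\frac{1+u\lambda}{(1+u)\lambda},\qquad
\frac{\eta(\gamma+\alpha)}{\gamma}=yV\,\frac{1+v\lambda}{(1+v)\lambda}.
\end{equation}
Multiplying these and using $\xi\eta/\gamma=m=xyUV/\lambda$ gives \eqref{s4}.

From $mpq=\alpha\beta/\gamma$ and $pq=z_1z_2/(UV)$ we get $\pi=\lambda\alpha\beta/\gamma$. Substitute this into \eqref{s4}, together with $\rho\pi=1-\lambda+\lambda\Delta\sigma$. With $\delta=\Delta\sigma-uv\lambda$, the result and the middle formula of \eqref{dd} read
\begin{equation}\label{delta}
\rho(\alpha+\beta+\gamma)=1+u+v-\delta,\qquad \Delta\mu=\rho(u+v+\delta).
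\end{equation}
So $\sigma$ and $\pi$ satisfy \eqref{sigmapi}. Moreover $\alpha+\beta+\gamma+h\mu=E$, which is \eqref{s3} by \eqref{ident}.

To obtain \eqref{s5}, note that \eqref{xieta} gives
\[
xy\gamma\theta=\mu(\alpha+\beta+\gamma)-(\xi+\eta-c\gamma).
\]
Here
\[
\xi+\eta-c\gamma=x+y+m(p+q+t-2pq\mu)=x+y+\Omega(w_1)+\Omega(w_2),
\]
and $\Omega(w_1)+\Omega(w_2)=\sigma-\Delta(\sigma^2-2xy\pi)$. Multiplying by $\Delta$ and using \eqref{delta},
\begin{align*}
xy\Delta\gamma\theta&=(u+v+\delta)(1+u+v-\delta)-\bigl(u+u^2+v+v^2+\Delta\sigma-\Delta^2\sigma^2+2uv\rho\pi\bigr)\\
&=uv\lambda(1-uv\lambda).
\end{align*}
Since $xy\Delta=uv(1-uv)$, this is \eqref{s5}.

At $a=b=c=0$ we have $\alpha=\beta=0$ and $\gamma=\lambda=1$. There $\mu=\Omega_2/\Omega_1=x+y+xy$, so $\theta=1$. The solution in Section~2 takes the same values, and the Jacobian determinant at this point is a unit of $\mathbb Q[[x,y]]$. Hence the two solutions coincide.

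By \eqref{key} and \eqref{s4}, the logarithm in \eqref{D} is equal to
\begin{equation}\label{Dalt}
\log U-\log\frac\xi x-\log(1+b).
\end{equation}
By Proposition~\ref{pr:planar},
\[
\Lambda=L(w_1/E)+L(w_2/E)=x\log U+y\log V-(1+u+v)\sigma+\Delta\Bigl(\frac{\sigma^2}2-xy\pi\Bigr).
\]
Insert this into \eqref{unrooted}, replace $\xi-x$ and $\eta-y$ using the last expressions in \eqref{xieta}, and compare with \eqref{L2}. The terms $\alpha(c+y+ya)$, $\beta(c+x+xb)$ and $2c\gamma$ cancel, and what remains is \eqref{M}.
\end{proof}

\begin{proposition}
The quotient maps of type $4$ with poles at vertices are counted by \eqref{D}.
\end{proposition}

\begin{proof}
The quotient is a half with a distinguished interior black vertex $o$. A cycle of length $2$ that surrounds $o$ lifts to a cycle of length $2k$, while every other cycle of length $2$ lifts to cycles of length $2$. So the map is non-separable exactly when the half has no chords and all its $2$-cycles surround $o$.

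Take a plane quadrangulation with a distinguished black vertex $o$, and collapse all digons that do not contain $o$ in their interior. As in Proposition~\ref{pr:tuning}, the resulting quadrangulations with outer degree $2n$ are counted by $E^{-n}\partial_xW_n$. By Proposition~\ref{pr:planar}, the corresponding frames are counted by $\log(1+sz_1)+\log(1+sz_2)=\log U$. Those in which $o$ has a marked corner contribute $\log(\xi/x)$.

In each remaining frame, make the two series of cuts from Proposition~\ref{pr:frames} and keep the piece containing $o$. The discarded pieces do not surround $o$, so they have no multiple edges. They are therefore the same objects as before, and the step weights become $\alpha,\beta,c$. Thus the non-separable maps are counted by $\log U-\log(\xi/x)$.

By Lemma~\ref{lem:centre}(ii), such a map has a unique invariant node. As the poles are vertices, this node is a polyhedron or a bond whose edges all cross the mirror. Bonds contribute $\sum_{n\ge1}(b-b_p)^n/n=\log(1+b)$. So the polyhedra are counted by \eqref{Dalt}.
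\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Counting unlabelled planar graphs}

\begin{theorem}\label{th:planar}
The number of unlabelled simple planar graphs with $n$ vertices and a given number of edges can be computed in time polynomial in $n$. The same holds for connected and for $2$-connected planar graphs.
\end{theorem}

\begin{proof}
The Walsh series of $3$-connected planar graphs is
\[
\mathcal W=\sum_{\mathcal P}\frac1{|\Aut\mathcal P|}\sum_{\tau\in\Aut\mathcal P}\ \prod_{i\ge1}\mathsf a_i^{\,v_i}\,\mathsf b_i^{\,e_i}\,\mathsf c_i^{\,e_i'} .
\]
Here $v_i$ is the number of cycles of $\tau$ of length $i$ on vertices. The numbers $e_i$ and $e'_i$ count the cycles of length $i$ on edges for which $\tau^i$ preserves, respectively reverses, the direction of the edges.

By Whitney's theorem, the automorphisms of the graph are those of the map. Each monomial in our generating functions determines the cycle type of a generator $\tau$ of order $l$. Indeed, $x,a,b,c$ correspond to $\mathsf a_l$, $\mathsf a_{l/2}\mathsf b_{l/2}$, $\mathsf c_{l/2}$, $\mathsf a_{l/2}$. A branch point of kind $\bu$ or $e$ gives $\mathsf a_1$ or $\mathsf c_1$ in type 2, and $\mathsf a_2$ or $\mathsf c_2$ in types 4 and 5. All other edges lie in cycles of type $\mathsf b_l$, and their number is given by Euler's formula. Hence the part of $\mathcal W$ with at most $n$ vertices has polynomially many monomials, and Theorem~\ref{th:main} computes it in polynomial time.

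The passage from $\mathcal W$ to all planar graphs is known \cite{Robinson,GLLW,CFKS}. In the form given in \cite{CFKS}, it is a finite system of equations between classes of graphs and networks, valid in the unlabelled setting. Its only input is the class of $3$-connected graphs, unrooted, rooted at a vertex, or rooted at an edge.

Let $z$ mark vertices and $t$ mark edges. Let $f$ count rooted connected planar graphs. Let $N$ count the planar graph networks whose inner vertices carry such rooted graphs, and let $N^-$ count those having an automorphism that exchanges the terminals. The equations then form a finite system for power series in $z$ and $t$. It is built from ring operations, exponentials and logarithms, the substitutions $(z,t)\mapsto(z^i,t^i)$, and the values of $\mathcal W$ and of its derivatives in $\mathsf a_1,\mathsf b_1,\mathsf c_1$ at
\[
\mathsf a_i=f(z^i,t^i),\qquad \mathsf b_i=N(z^i,t^i),\qquad \mathsf c_i=N^-(z^i,t^i).
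\]
The system determines the coefficients recursively, since it builds each rooted object from smaller ones. To reach order $n$ it needs polynomially many operations on truncated bivariate series, and only a truncation of $\mathcal W$ of order $O(n)$. All the numbers involved have polynomial length.
\end{proof}

\section*{Conclusion}

Theorem~\ref{th:main} gives the number of convex polyhedra with given numbers of vertices and faces. Summing over the number of vertices answers Steiner's question. Twice the contribution of types 1 and 2 counts sensed polyhedra. Twice the contribution of types 3, 4 and 5 counts achiral polyhedra, those which have an orientation-reversing automorphism.

As an illustration put $Y=X$, so that a polyhedron with $n$ edges has weight $X^{n+2}$. The formulas \eqref{s1}--\eqref{A} give
\begin{align*}
\theta^{(2)}&=1+2X+X^2+2X^3+4X^4+4X^5+9X^6+18X^7+30X^8+\cdots,\\
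D_\bu^{(2)}&=X^3+X^5+\tfrac32X^6+5X^7+5X^8+\cdots,\\
M^{(2)}&=X^8+2X^{10}+\tfrac83X^{11}+2X^{12}+8X^{13}+\tfrac{31}2X^{14}+24X^{15}+\cdots,\\
A^{(2)}&=\tfrac13X^{14}+\cdots .
\end{align*}
For example, the number of achiral polyhedra with $12$ edges is
\[
\tfrac{31}4+\tfrac1{12}+\tfrac12+\tfrac23=9 .
\]
The four terms come from reflections, antipodal involutions, and groups of type 5 of orders $4$ and $6$. The first values are listed in Table~\ref{tab}. They agree with the known counts of sensed polyhedra \cite{Walsh82} and with the census of unsensed polyhedra \cite{DF}.

\begin{table}[h]
\centering
\begin{tabular}{l|rrrrrrrr}
\toprule
edges & 6&7&8&9&10&11&12&13\\
\midrule
rooted &1&0&4&6&24&66&214&676\\
sensed &1&0&1&2&3&4&15&32\\
achiral &1&0&1&2&1&4&9&12\\
unsensed &1&0&1&2&2&4&12&22\\
\bottomrule
\end{tabular}
\caption{Polyhedra by number of edges}\label{tab}
\end{table}

\end{document}
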